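\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\title[Hyperelliptic broken Lefschetz fibrations]{Hyperelliptic broken Lefschetz fibrations as double covers of genus-zero fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\def\Diff{\operatorname{Diff}}
\def\Ker{\operatorname{Ker}}
\def\Re{\operatorname{Re}}
\def\id{\operatorname{id}}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Hayano and Sato: the total space of a hyperelliptic simplified broken Lefschetz fibration of genus $g\geq 3$ is, after blowing up, a double branched covering of a blown up sphere bundle over the sphere, and its regular fiber is rationally non-trivial in homology. We extend the hyperelliptic involution over both kinds of singularities by one argument, and observe that the fibration descends to a Lefschetz fibration of genus zero on the quotient. Both assertions follow from this.
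\end{abstract}

\maketitle

\section{Introduction}

Broken Lefschetz fibrations are maps from four-manifolds to surfaces in which circles of indefinite folds are allowed alongside Lefschetz singularities. They arose in the work of Auroux, Donaldson and Katzarkov \cite{ADK} on near-symplectic forms.

Baykur \cite{Ba} singled out the simplified ones, which have connected fibers and at most one fold circle. By the work of Lekili \cite{Lek} and Williams \cite{Wil}, these exist on all closed oriented four-manifolds. The situation changes if the vanishing cycles are required to be compatible with a hyperelliptic involution of the fiber. The purpose of this paper is to give a simpler proof of the following theorem, which describes the resulting restriction.

\begin{thm}[Hayano--Sato {\cite[Theorem 1.1]{HS}}]\label{main}
Let $f:M\to S^2$ be a hyperelliptic simplified broken Lefschetz fibration of genus $g\geq 3$, and suppose that exactly $s$ of its Lefschetz singularities have separating vanishing cycles.
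\begin{enumerate}[(i)]
\item There is an involution $\omega$ of $M$ whose fixed point set consists of a closed surface, possibly disconnected or nonorientable, and $s$ isolated points. It extends to an involution $\overline{\omega}$ of the blow-up $M\sharp s\overline{\mathbb{CP}^2}$ at these points, and the quotient map is a double branched covering
\[
M\sharp s\overline{\mathbb{CP}^2}\longrightarrow (M\sharp s\overline{\mathbb{CP}^2})/\overline{\omega}\cong S\sharp 2s\overline{\mathbb{CP}^2},
\]
where $S$ is an $S^2$-bundle over $S^2$.
\item Every regular fiber $F$ of $f$ satisfies $[F]\neq 0$ in $H_2(M;\mathbb{Q})$.
\end{enumerate}
\end{thm}

For fibrations without folds, (i) goes back to Fuller \cite{Fuller} and Siebert--Tian \cite{ST}. Hayano and Sato prove the general case one handle at a time. They first straighten a curve equivariantly by removing bigons, then write down the involution on the round handle in four cases, and identify the quotient by handle calculus. For (ii) they construct a relative cycle in each of the four cases and apply the Mayer--Vietoris sequence.

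The proof given here uses no handles. Its main point is that the fold disappears in the quotient. Near a fold, $f$ and the involution can be written as
\[
(\theta,x_1,\zeta)\longmapsto(\theta,\ x_1^2+\Re\zeta^2)\qquad\text{and}\qquad \zeta\longmapsto-\zeta,
\]
and the first map is a submersion in the variables $(\theta,x_1,\zeta^2)$. Non-separating Lefschetz singularities disappear in the same way. What remains is a genus-zero Lefschetz fibration with $2s$ singular points. This identifies the quotient, and (ii) follows because $F$ covers one of its fibers twice. To construct the involution we treat a fold circle exactly like a Lefschetz point: we make the involution linear near the vanishing cycles, using closed geodesics, and extend it by parallel transport. The twisting of the round handle never has to be determined.

Several of these ideas have appeared before. The linear local involutions are those of \cite{HS}. Siebert and Tian \cite[Section 1]{ST} use a geodesic to make a single vanishing cycle invariant, and their covering already lies over a genus-zero fibration. The local formulas have been used in the opposite direction, to produce fibrations from branched coverings, by Loi and Piergallini \cite{LP} for Lefschetz singularities and by Hughes \cite[Proposition 4.1]{Hughes} for folds. Parallel transport across a fold, combined with the uniqueness of families of curves, is the method by which Baykur and Hayano \cite[Section 3]{BaH} classify simplified fibrations. We use neither that classification nor any result of \cite{Fuller}, \cite{HS} or \cite{ST}.

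As noted in \cite{HS}, statement (ii) implies that $M$ is near-symplectic, by \cite{ADK}, and that its intersection form is not definite. The genus-two fibrations on $\sharp n\mathbb{CP}^2$ constructed in \cite{HS} therefore show that the bound $g\geq 3$ cannot be lowered. In our proof it is needed only to extend the involution over the lower side.

Section \ref{sec:prelim} collects the definitions, the classical results that we quote and the local models. Section \ref{sec:lemmas} contains three lemmas on fiberwise involutions. Theorem \ref{main} is proved in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Broken Lefschetz fibrations}

All manifolds and maps are smooth, and $M$ is a closed connected oriented four-manifold.

\begin{defn}
A map $f:M\to S^2$ is a {\it broken Lefschetz fibration} if each of its singular points has one of the following local forms:
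\begin{itemize}
\item $(z_1,z_2)\mapsto z_1^2+z_2^2$, in complex coordinates compatible with the orientations (a {\it Lefschetz singularity});
\item $(\theta,x_1,x_2,y)\mapsto(\theta,x_1^2+x_2^2-y^2)$, in real coordinates (an {\it indefinite fold}).
\end{itemize}
Let $Z$ be the set of folds. We call $f$ {\it simplified} if it is injective on its singular set, its fibers are connected, $Z$ is empty or a circle, and all Lefschetz singularities lie over the component of $S^2\setminus f(Z)$ where the fibers have the larger genus. This genus is the {\it genus} $g$ of $f$.
\end{defn}

We refer to that component as the {\it higher side}. If $Z\neq\emptyset$, the vanishing cycle of the fold is non-separating, and the fibers over the other component, the {\it lower side}, have genus $g-1$. Null-homotopic Lefschetz vanishing cycles are allowed and count as separating.

Fibrations of genus zero without folds are well understood.

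\begin{thm}[see {\cite[Section 8.1]{GS}}]\label{thm:genus0}
Let $Q\to S^2$ be a Lefschetz fibration on a closed oriented four-manifold, whose regular fibers are spheres and which has $m$ singular points, not necessarily in distinct fibers. Then $Q\cong S\sharp m\overline{\mathbb{CP}^2}$ for an $S^2$-bundle $S$ over $S^2$, and the class of a regular fiber corresponds to the class of a fiber of $S$.
\end{thm}

Indeed, once the critical values have been separated by a small perturbation, every singular fiber consists of two spheres of square $-1$, and one of them can be blown down.

\subsection{Hyperelliptic involutions}

Let $\Sigma$ be a closed oriented surface of genus $k\geq 2$, and let $\Diff_0\Sigma$ be the identity component of its diffeomorphism group. An orientation-preserving involution $\iota$ of $\Sigma$ is {\it hyperelliptic} if it has exactly $2k+2$ fixed points. Then $\Sigma/\iota$ is a sphere, and $\iota$ acts on $H_1(\Sigma)$ by $-1$.

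\begin{thm}[Earle--Eells \cite{EE}]\label{thm:EE}
The group $\Diff_0\Sigma$ is contractible.
\end{thm}

\begin{thm}\label{thm:stab}
Let $\sigma$ be a hyperelliptic involution of $\Sigma$ or a non-separating simple closed curve in $\Sigma$. Every element of $\Diff_0\Sigma$ that preserves $\sigma$ is isotopic to the identity through diffeomorphisms preserving $\sigma$.
\end{thm}

Here, to preserve an involution means to commute with it, and this case is the theorem of Birman and Hilden \cite{BiH}. The case of a curve is also standard. The diffeomorphism preserves the orientation of the curve, so we may assume that it is the identity on an annulus around it. By \cite[Theorem 3.18]{FM}, it is then isotopic, relative to the annulus, to a power of $t_{d_1}t_{d_2}^{-1}$, the product of opposite Dehn twists on the two sides of the annulus. This is undone by rotating the annulus.

\begin{defn}[\cite{HS}]
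Let $f$ be simplified, and let $y_0$ be a regular value in the higher side. We call $f$ {\it hyperelliptic} if $f^{-1}(y_0)$ has a hyperelliptic involution $\iota$ such that the monodromy of the higher side is represented by diffeomorphisms commuting with $\iota$ and, if $Z\neq\emptyset$, the vanishing cycle of the fold is isotopic to its image under $\iota$.
\end{defn}

The monodromy around a Lefschetz singularity with vanishing cycle $c$ is $t_c$. Thus $t_{\iota(c)}=\iota t_c\iota^{-1}$ is isotopic to $t_c$, and so $\iota(c)$ is isotopic to $c$ \cite[Section 3.3]{FM}. All that we shall use is the following:
\begin{equation}\label{eq:H}
\text{$\iota$ preserves every vanishing cycle of $f$ up to isotopy.}
\end{equation}

\subsection{Local models}\label{subsec:models}

We describe the two kinds of singularities in a common notation.

\vspace{.5em}\noindent
{\bf Lefschetz case}: Write $(z_1,z_2)=x+\sqrt{-1}\,y$ with $x,y\in V=\mathbb{R}^2$, so that
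\[
f=h,\qquad h=|x|^2-|y|^2+2\sqrt{-1}\,\langle x,y\rangle .
\]
Let $A\subset S^2$ be the disk of radius $\varepsilon$ around the critical value, and put $Y=f^{-1}(\varepsilon)$. We regard $Y$ as a surface bundle over a point, and put $L=\mathbb{R}$.

\vspace{.5em}\noindent
{\bf Fold case}: By the Morse lemma with parameters (see \cite[Lemma 3.4]{BaH}), a neighborhood of $Z$ is a neighborhood of the zero section in $V\oplus L$, where $V$ and $L$ are Euclidean vector bundles of ranks $2$ and $1$ over $S^1$, and
\[
f=(\theta,h),\qquad h=|x|^2-|y|^2\qquad(\theta\in S^1,\ x\in V_\theta,\ y\in L_\theta).
\]
Let $A=S^1\times[-\varepsilon,\varepsilon]\subset S^2$, and let $Y\to S^1$ be the surface bundle over the boundary circle $S^1\times\{\varepsilon\}$, which lies in the higher side.

\vspace{.5em}

In both cases we fix a model neighborhood $N=\{|x|^2+|y|^2<R\}$ with compact closure in the above coordinates, and take $\varepsilon<R$ so small that $A$ contains no other critical values. The set $T=Y\cap\{y=0\}$ meets each fiber of $Y$ in the vanishing cycle. Near $T$, the bundle $Y$ has coordinates $(u,r)$, with $u$ a unit vector of $V$ and $r\in L$, given by
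\[
x=\sqrt{\varepsilon+|r|^2}\;u,\qquad
y=\begin{cases} rJu&\text{(Lefschetz case)},\\ r&\text{(fold case)},\end{cases}
\]
where $J$ is the rotation by $\pi/2$.

Let $\rho$ be an orthogonal involution of $V$, covering the identity of $S^1$ in the fold case. It defines an involution of $N$ by
\[
\hat\rho(x,y)=\begin{cases}(\rho x,\rho y)&\text{(Lefschetz case)},\\ (\rho x,(\det\rho)y)&\text{(fold case)}.\end{cases}
\]
In both cases $f\circ\hat\rho=f$, and on $Y$ we have
\begin{equation}\label{eq:linear}
\hat\rho(u,r)=(\rho u,(\det\rho)r).
\end{equation}

\section{Fiberwise involutions and vanishing cycles}\label{sec:lemmas}

An involution or an isotopy is {\it fiberwise} if it maps each fiber to itself. A fiberwise involution is {\it hyperelliptic} if it is so on every regular fiber. Isotopies act on involutions by conjugation. A {\it family of curves} in a surface bundle is a subbundle whose fiber is a circle.

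\begin{lem}\label{lem:unique}
Let $Y\to S^1$ be a bundle of closed oriented surfaces of genus at least $2$. Let $\sigma_0,\sigma_1$ be two fiberwise hyperelliptic involutions, or two families of non-separating curves. If they are isotopic on one fiber, then they are fiberwise isotopic.
\end{lem}

The statement for curves is known; compare \cite[Theorem 2.7.H]{Ivanov}.

\begin{proof}
Each $\sigma_j$ is preserved by the flow of some lift $X_j$ of $d/dt$, where $S^1=\mathbb{R}/\mathbb{Z}$: average any lift, or choose one tangent to the family. In particular $\sigma_j$ is locally a product. After a fiberwise isotopy we may therefore assume that $\sigma_0=\sigma_1$ and $X_0=X_1$ near the fiber $\Sigma$ over $0$.

Let $P^j_t$ be the time-$t$ flow of $X_j$, restricted to $\Sigma$. The path $(P^1_t)^{-1}P^0_t$, $0\leq t\leq 1$, joins the identity to a diffeomorphism $\varphi$ of $\Sigma$ which preserves $\sigma_0|_\Sigma$. By Theorem \ref{thm:stab}, there is a path $\varphi_t$ from the identity to $\varphi$ which preserves $\sigma_0|_\Sigma$ and is constant near its ends. The maps $P^1_t\varphi_t(P^0_t)^{-1}$ are the identity for $t$ near $0$ and $1$. Hence they form a fiberwise diffeomorphism of $Y$, which carries $\sigma_0$ to $\sigma_1$. In the trivialization $P^0$ it is a based loop in $\Diff_0\Sigma$. A contraction of this loop, given by Theorem \ref{thm:EE}, is the required isotopy.
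\end{proof}

In the next two lemmas $f$ is simplified of genus $g\geq 2$, and $A$, $Y$, $T$ are as in either case of Subsection \ref{subsec:models}.

\begin{lem}\label{lem:linear}
Let $\omega$ be a fiberwise hyperelliptic involution of $Y$ which preserves the vanishing cycles up to isotopy. After a fiberwise isotopy, $\omega=\hat\rho$ near $T$. Here $\rho$ is a reflection if the vanishing cycles are non-separating, and $\rho=-1$ if they are separating.
\end{lem}

\begin{proof}
We first make $T$ invariant. If $T$ is a null-homotopic curve, it is isotopic to a small invariant circle around a fixed point. Otherwise, choose an invariant metric on the fibers, and replace it by the hyperbolic metric in its conformal class. This metric is unique, hence invariant. In each fiber the vanishing cycle is isotopic to a unique closed geodesic \cite[Section 1.2]{FM}, which is again invariant by uniqueness. The metrics and the geodesics depend smoothly on the fiber, by the implicit function theorem. So the geodesics form an invariant family. It is fiberwise isotopic to $T$: this is clear in the Lefschetz case, and is Lemma \ref{lem:unique} in the fold case. We may thus assume that $\omega(T)=T$.

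Now take an invariant metric on the fibers in which each curve of $T$ has length $2\pi$. We move $\omega$ and the metric together by two fiberwise isotopies that preserve $T$. The first makes the arc length on $T$ equal to that of the unit circles of $V$; it is obtained by interpolating the two length elements linearly and applying Moser's argument on the circles. The second, given by the uniqueness of tubular neighborhoods, makes $u$ the nearest point of $T$ and $r$ the normal displacement from it. As $\omega$ is an orientation-preserving isometry of each fiber, it now has the form \eqref{eq:linear}.

A non-separating invariant curve is reversed by $\omega$, since $\omega$ acts on homology by $-1$. In that case $\rho$ is a reflection. The two sides of a separating invariant curve cannot be interchanged, since $\omega$ has more than two fixed points. In that case $\det\rho=1$, and $\rho\neq 1$ because the fixed points are isolated.
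\end{proof}

\begin{lem}\label{lem:extend}
The involution obtained in Lemma \ref{lem:linear} extends to a fiberwise hyperelliptic involution of $f^{-1}(A)$ which equals $\hat\rho$ near the singular set.
\end{lem}

\begin{proof}
Choose a horizontal distribution on the regular points of $f^{-1}(A)$ which is standard on $N$. This means that, in the Lefschetz case, the horizontal vectors at $z\in\mathbb{C}^2$ are the complex multiples of $\bar z$, and, in the fold case, the lift of $\partial/\partial h$ is a multiple of $(x,-y)$. We use parallel transport along the radii of the disk $A$, or along the segments $\{\theta\}\times[-\varepsilon,\varepsilon]$ of the annulus $A$. Inside $N$ it commutes with $\hat\rho$.

Let $\mu$ be the area of the parallelogram spanned by $x$ and $y$, that is, $|\det(x,y)|$ in the Lefschetz case and $|x||y|$ in the fold case. Differentiation shows that $\mu$ is constant under the transport, and we have
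\[
(|x|^2+|y|^2)^2=|h|^2+4\mu^2 .
\]
Consider the subsets $K=\{\mu=0\}$ and $N_\delta=\{\mu<\delta\}$ of $N\cap f^{-1}(A)$. For small $\delta>0$ the above identity shows that $N_\delta$ has compact closure in $N$, so no transport line enters or leaves it. Since $K$ contains the singular set and $K\cap Y=T$, the transport gives a diffeomorphism
\[
f^{-1}(A)\setminus K\cong\begin{cases}A\times(Y\setminus T)&\text{(Lefschetz case)},\\ [-\varepsilon,\varepsilon]\times(Y\setminus T)&\text{(fold case)}.\end{cases}
\]
In the Lefschetz case we transport from $\varepsilon$ to $0$ and then outwards.

Take $\delta$ so small that $\omega=\hat\rho$ on $N_\delta\cap Y$. Define the extension to be $\id\times\omega$ outside $K$ and $\hat\rho$ on $N_\delta$. The two definitions agree on the overlap, because $\hat\rho$ commutes with the transport.

The extension is hyperelliptic on the regular fibers of the higher side, by continuity. In the fold case $\rho$ is a reflection, so two of the $2g+2$ fixed points in a fiber of $Y$ lie on $T$. A fiber over $h=-\varepsilon$ thus has $2g$ fixed points outside $K$. It meets $K$ in the two points with $x=0$, and $\hat\rho$ interchanges them. As $2g=2(g-1)+2$, the extension is hyperelliptic on the lower side too.
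\end{proof}

\section{The involution and its quotient}\label{sec:proof}

We shall join involutions in the following way. Let $\gamma\times[0,1]\subset S^2$ be a band or an annulus of regular values, and suppose that fiberwise involutions are given near its two ends. Trivialize $f$ in the direction of $[0,1]$ by a lift of $\partial/\partial t$ that has been averaged so as to be invariant near both ends. Then both involutions are independent of $t$. If they are fiberwise isotopic over $\gamma$, we join them smoothly by spreading the isotopy over $[0,1]$. Likewise, an invariant lift extends an involution as a product across any collar of regular values.

\begin{proof}[Proof of (i) in Theorem \ref{main}]
In Steps 1 to 3 we construct a fiberwise hyperelliptic involution $\omega$ of $M$ which has the form $\hat\rho$ near each component of the singular set.

\vspace{.5em}\noindent
{\bf Step 1}: {\it The higher side.}
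Start with $\id\times\iota$ over a small disk around $y_0$. Connect this disk by disjoint bands to the disks $A$ around the Lefschetz critical values, and transport $\iota$ along each band to the fiber $Y$. By \eqref{eq:H} and Lemmas \ref{lem:linear} and \ref{lem:extend}, the transported involution extends over $A$ after an isotopy. Joining along the bands, we obtain $\omega$ over a disk which contains all Lefschetz critical values.

\vspace{.5em}\noindent
{\bf Step 2}: {\it The fold.}
This step is omitted if $Z=\emptyset$. Let $A$ be the annulus around $f(Z)$. It is separated from the disk of Step 1 by an annulus of regular values, across which we transport $\omega$ to $Y$. Transport along any path of regular values in the higher side carries $\iota$ to this involution up to isotopy, as one sees by using an invariant lift. So by \eqref{eq:H} the involution preserves the vanishing cycles in $Y$ up to isotopy. Apply Lemmas \ref{lem:linear} and \ref{lem:extend} again, and join.

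\vspace{.5em}\noindent
{\bf Step 3}: {\it The remaining disk.}
Over the remaining disk $D$, the map $f$ is a product $D\times\Sigma\to D$, where $\Sigma$ has genus at least $g-1\geq 2$. Take the product involution of $D\times\Sigma$ that agrees with $\omega$ on one boundary fiber. By Lemma \ref{lem:unique}, the two involutions are fiberwise isotopic over $\partial D$. Joining them completes the construction of $\omega$.

\vspace{.5em}\noindent
{\bf Step 4}: {\it The quotient.}
The involution $\omega$ preserves the orientation and is not the identity. Hence at a fixed point the $(-1)$-eigenspace of $d\omega$ has dimension $2$ or $4$. It is contained in $\Ker df$, because $f\circ\omega=f$. So near a fixed point which is regular for $f$, the fixed point set is a surface transverse to the fibers. At a singular point, $\hat\rho$ fixes a surface if $\rho$ is a reflection, and an isolated point if $\rho=-1$. Therefore the fixed point set consists of a closed surface $B$ and the $s$ separating Lefschetz singularities.

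Blow up these $s$ points in their complex coordinates to get $\overline M\cong M\sharp s\overline{\mathbb{CP}^2}$. The involution $-1$ lifts to the blow-up and fixes the exceptional sphere, so $\omega$ extends to an involution $\overline\omega$. Let $q:\overline M\to Q=\overline M/\overline\omega$ be the quotient map, and let $\bar f:Q\to S^2$ be the map induced by $f$.

The fixed point set of $\overline\omega$ is covered by charts in which $\overline\omega$ changes the sign of one complex coordinate $\zeta$ and preserves the other coordinates. With $w=\zeta^2$, they are as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c}
 &\text{chart}& f&\bar f\\ \hline
\text{regular point of $f$}&(\xi,\zeta)&\xi&\xi\\
\text{non-separating Lefschetz point}&(z_1,\zeta)&z_1^2+\zeta^2&z_1^2+w\\
\text{fold}&(\theta,x_1,\zeta)&(\theta,x_1^2+\Re\zeta^2)&(\theta,x_1^2+\Re w)\\
\text{exceptional sphere}&(a,\zeta)&a\zeta^2&aw
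\end{array}
\]
In the second and third rows we use orthonormal frames in which $\rho=\operatorname{diag}(1,-1)$, and put $\zeta=z_2$ and $\zeta=x_2+\sqrt{-1}\,y$, respectively. In the last row we write $f=v_1v_2$ with $v_1,v_2=z_1\pm\sqrt{-1}\,z_2$, and use the two charts $(v_1,v_2)=(\zeta,a\zeta)$ and $(v_1,v_2)=(a\zeta,\zeta)$ of the blow-up.

The coordinate $\zeta$ in the first row has to be chosen with some care. In the second and third rows, $(f,\zeta)$ is a chart at each regular point of $f$ on $B$, since $z_1\neq0$ or $x_1\neq 0$ there. After shrinking these models, we can therefore choose an invariant metric on the bundle $\Ker df$ over the regular points which equals $|d\zeta|^2$ near all such points. In the first row we take $\xi=f$, and let $\zeta$ be a geodesic normal coordinate on each fiber, centered on $B$.

Replacing $\zeta$ by $w$ now gives compatible charts on $Q$ along the branch set:
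\begin{itemize}
\item Two normal coordinates differ by an orthogonal map depending smoothly on $\xi$, and so do their squares.
\item The transitions from the second and third rows to the first are $(z_1,w)\mapsto(z_1^2+w,w)$ and $(\theta,x_1,w)\mapsto(\theta,x_1^2+\Re w,w)$, which are local diffeomorphisms where $z_1\neq 0$ and $x_1\neq0$.
\item A change of frame in the second or third row at most changes the sign of $z_1$ or $x_1$ and conjugates $w$.
\item The transition in the last row is $(a,w)\mapsto(a^{-1},a^2w)$.
\end{itemize}
Away from the branch set we use the charts of $\overline M$. Thus $Q$ is a closed oriented smooth four-manifold, $q$ is a smooth double branched covering, and $\bar f$ is smooth.

Every singular point of $f$ is fixed by $\omega$, so $\bar f$ is a submersion away from the branch set. By the last column of the table, it is also a submersion in the first three rows. In the last row it has exactly one Lefschetz singularity in each of the two charts, and these charts are complex, hence compatible with the orientation. So $\bar f$ is a Lefschetz fibration with $2s$ singular points. Its regular fiber $f^{-1}(y_0)/\iota$ is a sphere, and Theorem \ref{thm:genus0} gives $Q\cong S\sharp 2s\overline{\mathbb{CP}^2}$.
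\end{proof}

\begin{proof}[Proof of (ii) in Theorem \ref{main}]
Let $M^\circ$ be the complement of the $s$ blown up points. We have $H_2(M^\circ)\cong H_2(M)$ and $F\subset M^\circ\subset\overline M$. The map $q$ sends $F$ with degree two onto a regular fiber of $\bar f$. So the homomorphism
\[
H_2(M;\mathbb{Q})\cong H_2(M^\circ;\mathbb{Q})\xrightarrow{\ q_*\ }H_2(Q;\mathbb{Q})
\]
takes $[F]$ to twice the class of a fiber of $S$. This class is non-zero, since a section of $S$ meets a fiber transversely in one point.
\end{proof}

\begin{rem}
Step 2 can be repeated for several parallel fold circles. Hence Theorem \ref{main} also holds, with the same proof, for the hyperelliptic directed fibrations of \cite{HS} whose regular fibers are all connected and of genus at least $2$. Directed fibrations with disconnected fibers are not treated here.
\end{rem}

\end{document}
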